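\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\bgo}{\mathfrak b}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{The Lech--Hironaka inequality fails for flat modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\to B$ be a local morphism of Artin local rings such that some nonzero
$B$-module is flat over $A$. Brochard's proof of de Smit's conjecture shows that
$\edim(A)\le\edim(B)$. We prove that the analogous inequality for Hilbert
functions, which Lech and Hironaka proposed for flat morphisms, is false under
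this hypothesis, over every field and for every sum transform. Up to an
arbitrarily small change in an exponent, the embedding dimension gives the only
universal bound. We also show that the loss is at most exponential in the
embedding dimension of the closed fiber, and that an exponential loss does occur.
Our modules have infinite rank, and the case where $B$ itself is flat remains open.
\end{abstract}

\maketitle

\subsection*{Notations}
For a Noetherian local ring $A$ we write $\m_A$ for the maximal ideal, $\edim(A)$
for the embedding dimension and $\ell$ for length. The Hilbert series of $A$ is
$H_A(z)=\sum_j\ell(\m_A^j/\m_A^{j+1})z^j$. The $i$-th sum transform $H_A^{(i)}(j)$
is the coefficient of $z^j$ in $H_A(z)/(1-z)^i$, so that
$H^{(1)}_A(j)=\ell(A/\m_A^{j+1})$. Unadorned tensor products are taken over a
field $k$.

\section{Introduction}

A flat extension of a local ring is expected to be at least as singular as the ring
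itself. Lech \cite{Lech} proved that a flat local morphism $A\to B$ satisfies
$\edim(A)\le\edim(B)$, and raised the question of an inequality between the whole
Hilbert functions. For Artin rings, his question is whether
\begin{equation}\label{eq:LH}
 H^{(i)}_A(j)\le H^{(i)}_B(j)\qquad\text{for all } j
\end{equation}
holds for some $i$. Hironaka \cite{Hironaka} asked whether one can take $i=1$.
This is known as the Lech--Hironaka problem; see \cite{Herzog} for an account.

Brochard's solution of de Smit's conjecture shows that, for the embedding
dimension, the flatness of $B$ is more than one needs. He proves in
\cite[Theorem 1.1]{Brochard} that if $A\to B$ is a local morphism of Artin local
rings with $\edim(B)\le\edim(A)$, and if $M$ is any nonzero $A$-flat $B$-module,
finitely generated or not, then the embedding dimensions are equal and $M$ is flat
over $B$. So a single nonzero $A$-flat $B$-module forces $\edim(A)\le\edim(B)$.
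Under this hypothesis \eqref{eq:LH} therefore holds for $j\le1$, and for every $n$
\begin{equation}\label{eq:trivial}
 \ell(A/\m_A^{n+1})\le(1+\edim(A))^n\le\ell(B/\m_B^2)^n .
\end{equation}
It is natural to hope that the same hypothesis gives \eqref{eq:LH} in all degrees.
This would strengthen Brochard's inequality and solve the Lech--Hironaka problem at
once. We show that it fails from degree two on: a logarithmic number of new
variables can push all of $\m_A^2$ into a high power of $\m_B$.

\begin{thm}\label{thm:main}
Let $k$ be a field and let $n,d\ge2$ be integers. Put $r=2^d$ and $e=64\,d\,n(n-1)$,
and let
\[
 A=\bigl(k[t_1,\dots,t_r]/(t_1,\dots,t_r)^2\bigr)^{\otimes n}.
\]
There is a local morphism $A\to B$ of Artin local $k$-algebras such that:
\begin{enumerate}[label=(\arabic*)]
\item There is a nonzero $A$-flat $B$-module.
\item The $A$-algebra $B$ is generated by $e$ elements of $\m_B$.
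\item $\m_A^2B\subset\m_B^{2d}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:LH}
Over every field there is a local morphism $A\to B$ of Artin local algebras, with a
nonzero $A$-flat $B$-module, for which \eqref{eq:LH} fails for every $i\ge0$.
For $i=0$ and $i=1$ it already fails at $j=2$.
\end{cor}

Nor can the inequality be repaired by changing the degree or inserting a constant,
because the crude bound \eqref{eq:trivial} has the optimal exponent.

\begin{cor}\label{cor:optimal}
Let $n,N\ge2$ and $0<\varepsilon<1$. Over every field there is a local morphism
$A\to B$ of Artin local algebras, with a nonzero $A$-flat $B$-module, such that
\[
 \ell(A/\m_A^{n+1})>\ell(B/\m_B^{N})^{\,n-\varepsilon}.
\]
\end{cor}

An inequality does survive if the constant is allowed to depend on the closed fiber.

\begin{thm}\label{thm:bound}
Let $A\to B$ be a local morphism of Artin local rings containing a field, and let
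$e=\edim(B/\m_AB)$. If there is a nonzero $A$-flat $B$-module, then for all $n$
\[
 \ell(A/\m_A^{n+1})\le(n+1)^e\,\ell(B/\m_B^{n+1}).
\]
For $n=2$, the factor $3^e$ cannot be replaced by a function of $e$ of
subexponential growth.
\end{thm}

These results do not decide the original Lech--Hironaka problem, which is the case
$M=B$. Our modules have countably infinite rank, and we do not know whether finitely
generated examples exist. The results do show that an argument valid for arbitrary
flat modules over Artin rings, such as that of \cite{Brochard}, cannot give a
positive answer in any degree $j\ge2$.

Earlier positive results on \eqref{eq:LH} assume that $B$ is flat and place
conditions on the closed fiber; see \cite{Lech,Herzog,Richter}. The related
inequality between multiplicities is Lech's conjecture. After partial results,
among them \cite{Ma1,Ma2,Meng}, a general proof has appeared in the preprint
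\cite{OpenAI}. Brochard's theorem was extended to finitely generated modules of
finite flat dimension in \cite{BIK}. We have found no earlier treatment of
\eqref{eq:LH} for flat modules.

Our proof borrows two ideas. The classes $\chi_q$ below are analogues of the
cohomology operators of Gulliksen and Eisenbud \cite{Gulliksen,Eisenbud}, for a
sequence that behaves like a regular sequence only in low degrees.
Lemma~\ref{lem:fock} is the Fock representation of a Wick algebra, as in \cite{JSW}.
The new point is Proposition~\ref{prop:dec}: on a suitable module, every $\chi_q$ is
a sum of products of classes of degree one.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:hilbert} contains the proofs of the two corollaries and of
Theorem~\ref{thm:bound}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main case is $n=2$. There $\m_A^2$ has a basis $t_at'_b$ with $1\le a,b\le r$,
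and we look for commuting nilpotent endomorphisms of a free $A$-module on which
certain forms $f_{ab}$ of degree $2d$ take the values $t_at'_b$. We start by
choosing the forms. Put $\gamma=2d$. The letters $p$ and $q$ will range over the
$r^2$ pairs $(a,b)$.

Consider words of length $2d$ on an alphabet of $16$ letters. At most $4^d16^d$
words differ from a given one in fewer than $d$ places. So a greedy choice (Gilbert's
argument \cite{Gilbert}) produces $16^{2d}/(4^d16^d)=r^2$ words, any two of which
differ in at least $d$ places. Let $k[y]$ be the polynomial ring in the $32d$
variables $y_{i,c}$, where $1\le i\le 2d$ and $1\le c\le16$. To the $q$-th word
$(c_1,\dots,c_{2d})$ attach the monomial $\varphi_q=\prod_i y_{i,c_i}$, of degree
$\gamma$. For $p\ne q$, the monomial $\varphi_p/\gcd(\varphi_p,\varphi_q)$ has degree
at least $d$. Hence, for $m\ge1$ and monomials $v,v'$ of degree $<d$,
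\begin{equation}\label{eq:unique}
 \varphi_p^m\,v=\varphi_q^m\,v'\quad\Longrightarrow\quad p=q\text{ and }v=v'.
\end{equation}
Let $S=k[y]^{\otimes4}$, a polynomial ring in $128d$ variables. Write
$\varphi_q^{(i)}$ for the copy of $\varphi_q$ in the $i$-th factor, and set
\[
 f_q=\varphi_q^{(1)}+\varphi_q^{(2)}+\varphi_q^{(3)}+\varphi_q^{(4)},
 \qquad I=(f_q)_q\subset S .
\]

\begin{lem}\label{lem:syz}
Let $a_q\in S$ be homogeneous of the same degree $j<2\gamma$. If $\sum_qa_qf_q=0$,
then $a_q\in I$ for all $q$.
\end{lem}

\begin{proof}
A monomial $u=u_1\otimes\dots\otimes u_4$ of $S$ has four \emph{slots}. Call the
slot $i$ \emph{light} if $\deg u_i<d$, and \emph{marked} if $u_i=\varphi_qv$ with
$\deg v<d$. In the second case $q$ and $v$ are unique by \eqref{eq:unique}. The
\emph{height} of $u$ is the number of slots that are not light. Multiplication by
$\varphi_q^{(i)}$ raises the height exactly when the slot $i$ is light, and that slot
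then becomes marked. A monomial of degree $<2\gamma$ has at least one light slot and
at most one marked slot. A monomial of degree $<\gamma$ has at least three light
slots and no marked slot.

In order to include characteristic $2$, we prove the same conclusion for any relation
\begin{equation}\label{eq:rel}
 \sum_qa_qf_q+\sum_qb_qf_q^2=0,
\end{equation}
where the $b_q$ are homogeneous of degree $j-\gamma$, and are zero if
$\operatorname{char}k\ne2$. We may assume that some $a_q$ is nonzero. We argue by
induction on the largest height $h$ of a monomial occurring in the $a_q$.

First we check that the monomials of the $b_q$ have height $<h$. If not, then
$\operatorname{char}k=2$ and $f_q^2=\sum_i(\varphi_q^{(i)})^2$. Among the monomials
of all the $b_q$, take one of largest height $h'\ge h$, say $w$ occurring in $b_q$.
Let $i$ be a light slot of $w$. The monomial $w(\varphi_q^{(i)})^2$ has height
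$h'+1$, and $i$ is its only slot of degree $\ge2\gamma$. By \eqref{eq:unique} it
arises in exactly one way in the second sum of \eqref{eq:rel}. It does not arise in
the first sum, where a term of height $>h$ has all its slots of degree $<2\gamma$.
This is a contradiction.

Consequently, every term of height $h+1$ in \eqref{eq:rel} comes from a monomial of
height $h$ in some $a_q$, multiplied by $\varphi_q$ in a light slot. Suppose that $u$
has degree $j$, height $h$ and no marked slot, and let $i$ be a light slot of $u$.
Then $u\varphi_q^{(i)}$ has a single marked slot, so its coefficient in
\eqref{eq:rel} is the coefficient of $u$ in $a_q$. That coefficient is therefore zero.

So every monomial of height $h$ in $a_q$ can be written uniquely as
$w\varphi_p^{(i)}$, where $w$ has degree $j-\gamma<\gamma$ and height $h-1$, and $i$
is a light slot of $w$. Fix $w$, and let $c_i(q,p)$ be the coefficient of
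$w\varphi_p^{(i)}$ in $a_q$. If $i\ne i'$ are light slots of $w$, the coefficient of
$w\varphi_p^{(i)}\varphi_q^{(i')}$ in \eqref{eq:rel} is
\[
 c_i(q,p)+c_{i'}(p,q)=0 .
\]
Since $w$ has at least three light slots, $c_i(q,p)=c(q,p)$ does not depend on $i$,
and $c(q,p)=-c(p,q)$. In particular $c(q,q)=0$ if $\operatorname{char}k\ne2$. Replace
\[
 a_q\ \text{ by }\ a_q-\sum_pc(q,p)\,wf_p,\qquad b_q\ \text{ by }\ b_q+c(q,q)\,w .
\]
This preserves \eqref{eq:rel} and the class of $a_q$ modulo $I$. It removes from
$a_q$ the monomials of height $h$ attached to $w$, and the only other monomials it
affects have height $h-1$. Doing this for every $w$ lowers $h$.
\end{proof}

Put $\bgo=I+S_{\ge2\gamma}$ and consider the graded rings
\[
 R=S/I,\qquad \Gamma=S/\bgo=R/R_{\ge2\gamma},\qquad \widetilde R=S/\bgo I .
\]
By Lemma~\ref{lem:syz}, every relation $\sum a_qf_q=0$ has its coefficients in $\bgo$.
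Hence the kernel $I/\bgo I$ of $\widetilde R\to R$, which has square zero, is a free
$\Gamma$-module with basis $(f_q)$. Choose a graded $k$-linear section
$\sigma:R\to\widetilde R$, and define bilinear maps $\omega_q:R\times R\to\Gamma$ by
\begin{equation}\label{eq:omega}
 \sigma(u)\sigma(v)=\sigma(uv)+\sum_qf_q\,\omega_q(u,v).
\end{equation}
They are homogeneous of degree $-\gamma$. Associativity in $\widetilde R$ gives
\begin{equation}\label{eq:cocycle}
 u\,\omega_q(v,w)-\omega_q(uv,w)+\omega_q(u,vw)-\omega_q(u,v)\,w=0 .
\end{equation}

For $R$-modules $X$ and $Y$, we compute $\Ext^*_R(X,Y)$ with the Hochschild cochains
$R^{\otimes m}\to\Hom_k(X,Y)$ and their usual differential $\delta$; see
\cite[Chapter IX]{CE}. Thus a $1$-cochain $\psi$ has
$\delta\psi(u,v)=u\psi(v)-\psi(uv)+\psi(u)v$. We write the cup product like a
composition, so that $(\xi\eta)(u,v)=\xi(u)\circ\eta(v)$ for $1$-cochains. In
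cohomology it agrees with the Yoneda product up to sign. If $X$ and $Y$ are finitely
generated and graded, so is each $\Ext^m_R(X,Y)$.

If $X$ is a $\Gamma$-module, then by \eqref{eq:cocycle} multiplication by
$\omega_q(u,v)$ is a $2$-cocycle with values in $\End_k(X)$. We denote its class by
\[
 \chi_q(X)\in\Ext^2_R(X,X).
\]
When $X$ is finitely generated and graded, this class has internal degree $-\gamma$.

\begin{lem}\label{lem:central}
Let $0\to Z\to P\to W\to0$ be an exact sequence of $\Gamma$-modules, with class
$\partial\in\Ext^1_R(W,Z)$. Then $\chi_q(Z)\,\partial=\partial\,\chi_q(W)$.
\end{lem}

\begin{proof}
Split the sequence over $k$. The off-diagonal part of the action on $P$ is a map
$\xi:\Gamma\to\Hom_k(W,Z)$ with $\xi(uv)=u\xi(v)+\xi(u)v$. Its composite with
$R\to\Gamma$ represents $\partial$. Let $\beta$ be the $2$-cochain
$\beta(u,v)=\xi(\omega_q(u,v))$. Applying $\xi$ to \eqref{eq:cocycle} gives
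\[
 \delta\beta(u,v,w)=\omega_q(u,v)\,\xi(w)-\xi(u)\,\omega_q(v,w). \qedhere
\]
\end{proof}

From now on, $W$ denotes $R_{\ge2\gamma}/R_{\ge3\gamma}$, regraded so that it lies in
degrees $0,\dots,\gamma-1$. It is a $\Gamma$-module generated in degree $0$. It is
nonzero, because all the $f_q$ vanish when all variables but one are set to zero, so
that $R$ surjects onto a polynomial ring in one variable.

\begin{lem}\label{lem:trunc}
Let $Y$ be a finitely generated graded $R$-module and let
$\alpha\in\Ext^2_R(\Gamma,Y)$ have internal degree $-\gamma$.
\begin{enumerate}[label=(\arabic*)]
\item If $Y_{\ge\gamma}=0$, then $\alpha=0$.
\item If $Y_{\ge2\gamma}=0$, then $\alpha$ is the product of an element of
$\Ext^1_R(W,Y)$ and an element of $\Ext^1_R(\Gamma,W)$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by the class of $0\to R_{\ge2\gamma}\to R\to\Gamma\to0$ identifies
$\Ext^1_R(R_{\ge2\gamma},Y)$ with $\Ext^2_R(\Gamma,Y)$. So $\alpha$ comes from an
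extension of graded modules
\[
 0\to Y(-\gamma)\to E\to R_{\ge2\gamma}\to0 .
\]
In case (1), $Y(-\gamma)$ vanishes in degrees $\ge2\gamma$, so the submodule
$E_{\ge2\gamma}$ splits this extension. In case (2), $E_{\ge3\gamma}$ maps
isomorphically onto $R_{\ge3\gamma}$. The extension is then the pullback of
\[
 0\to Y(-\gamma)\to E/E_{\ge3\gamma}\to R_{\ge2\gamma}/R_{\ge3\gamma}\to0 ,
\]
which gives the factorization through $W$.
\end{proof}

The next statement is the key step.

\begin{prop}\label{prop:dec}
There is a nonzero finitely generated $\Gamma$-module $X_0$ such that every
$\chi_q(X_0)$ is a sum of products of two elements of $\Ext^1_R(X_0,X_0)$.
\end{prop}

\begin{proof}
Choose an exact sequence of graded $\Gamma$-modules
\[
 0\to Z\xrightarrow{\ \iota\ }P\xrightarrow{\ \pi\ }W\to0,
\]
where $P$ is a finite sum of copies of $\Gamma$ generated in degree $0$. Let
$\partial\in\Ext^1_R(W,Z)$ be its class. We have $W_{\ge\gamma}=0$ and
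$Z_{\ge2\gamma}=0$.

By Lemma~\ref{lem:trunc}(1), the class $\chi_q(W)\pi\in\Ext^2_R(P,W)$ is zero. The
long exact sequence for $\Ext_R(-,W)$ then provides $\eta_q\in\Ext^1_R(Z,W)$, of
internal degree $-\gamma$, such that
\begin{equation}\label{eq:W}
 \chi_q(W)=\eta_q\,\partial .
\end{equation}
By Lemma~\ref{lem:central},
\[
 \bigl(\chi_q(Z)-\partial\,\eta_q\bigr)\,\partial
 =\chi_q(Z)\,\partial-\partial\,\chi_q(W)=0 .
\]
The long exact sequence for $\Ext_R(-,Z)$ now provides $\alpha_q\in\Ext^2_R(P,Z)$, of
internal degree $-\gamma$, such that
\begin{equation}\label{eq:Z}
 \chi_q(Z)=\partial\,\eta_q+\alpha_q\,\iota .
\end{equation}
Apply Lemma~\ref{lem:trunc}(2) to each summand of $P$. It shows that
$\alpha_q\iota$ is a sum of products of an element of $\Ext^1_R(W,Z)$ and an element
of $\Ext^1_R(Z,W)$. By \eqref{eq:W} and \eqref{eq:Z}, the module $X_0=W\oplus Z$ has
the required property.
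\end{proof}

To deform a module over $A$, we need $\chi_{ab}$ to be an anticommutator
$\xi_a\eta_b+\eta_b\xi_a$, with $\xi_a$ depending only on $a$ and $\eta_b$ only on
$b$. The following lemma arranges this after taking infinitely many copies of $X_0$.

\begin{lem}\label{lem:fock}
Let $c_{ab}^{ij}\in k$ be any scalars, where $1\le a,b\le r$ and $1\le i,j\le m$.
There are a nonzero $k$-vector space $V$ and endomorphisms $P_{ai}$, $Q_{bj}$ of $V$
such that
\[
 P_{ai}Q_{bj}+Q_{bi}P_{aj}=c_{ab}^{ij}\cdot\mathrm{id}_V
 \qquad\text{for all }a,b,i,j .
\]
\end{lem}

\begin{proof}
Let $V$ be the free associative algebra on symbols $Q_{bj}$, each acting by left
multiplication. Define all the $P_{ai}$ on words, by induction on the length, by
$P_{ai}(1)=0$ and $P_{ai}(Q_{bj}v)=c_{ab}^{ij}\,v-Q_{bi}P_{aj}(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $n=2$. Call $t_a$ and $t'_b$ the variables of the two factors of
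$A$, so that $A$ has the basis $1,t_a,t'_b,t_at'_b$. By Proposition~\ref{prop:dec},
there are $1$-cocycles $\theta_1,\dots,\theta_m$ and $1$-cochains $\psi^0_{ab}$ with
values in $\End_k(X_0)$, and scalars $c^{ij}_{ab}$, such that
\[
 \omega_{ab}=\sum_{i,j}c_{ab}^{ij}\,\theta_i\theta_j+\delta\psi^0_{ab}
\]
as cochains with values in $\End_k(X_0)$. Take $V$, $P_{ai}$ and $Q_{bj}$ as in
Lemma~\ref{lem:fock}. Let $X=X_0\otimes V$, with $\Gamma$ acting on the first factor,
and set
\[
 \xi_a=\sum_i\theta_i\otimes P_{ai},\qquad
 \eta_b=\sum_j\theta_j\otimes Q_{bj},\qquad
 \psi_{ab}=\psi^0_{ab}\otimes\mathrm{id}_V .
\]
Then $\xi_a$ and $\eta_b$ are $1$-cocycles with values in $\End_k(X)$, and
\begin{equation}\label{eq:MC}
 \xi_a\eta_b+\eta_b\xi_a
 =\sum_{i,j}\theta_i\theta_j\otimes(P_{ai}Q_{bj}+Q_{bi}P_{aj})
 =\omega_{ab}-\delta\psi_{ab}.
\end{equation}

Let $M=A\otimes X$, a nonzero free $A$-module. Recall that
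$\widetilde R=\sigma(R)\oplus\bigoplus_{a,b}f_{ab}\Gamma$. Define a $k$-linear map
$\rho:\widetilde R\to A\otimes\End_k(X)=\End_A(M)$ by
\begin{align*}
 \rho(\sigma(u))&=u+\sum_at_a\,\xi_a(u)+\sum_bt'_b\,\eta_b(u)
                  +\sum_{a,b}t_at'_b\,\psi_{ab}(u) &&(u\in R),\\
 \rho(f_{ab}\,g)&=t_at'_b\,g &&(g\in\Gamma).
\end{align*}
We claim that $\rho$ is a ring morphism. Compare $\rho(\sigma(u))\rho(\sigma(v))$
with $\rho(\sigma(u)\sigma(v))$, using \eqref{eq:omega}. The constant terms agree.
The coefficients of $t_a$ and of $t'_b$ agree because $\xi_a$ and $\eta_b$ are
cocycles. The coefficients of $t_at'_b$ are respectively
\[
 u\psi_{ab}(v)+\psi_{ab}(u)v+\xi_a(u)\eta_b(v)+\eta_b(u)\xi_a(v)
 \quad\text{and}\quad \psi_{ab}(uv)+\omega_{ab}(u,v),
\]
and these agree by \eqref{eq:MC}. Products with a factor $f_{ab}g$ are preserved
because $\m_A^3=0$. Finally, $\sigma(1)=1$ and $\xi_a(1)=\eta_b(1)=0$, so evaluating
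\eqref{eq:MC} at $(1,1)$ gives $\psi_{ab}(1)=0$. Hence $\rho(1)=1$, which proves the
claim.

The $128d$ variables of $S$ therefore act on $M$ by commuting $A$-linear
endomorphisms $x=(x_1,\dots,x_{128d})$, and
\begin{equation}\label{eq:goal}
 f_{ab}(x)=t_at'_b\cdot\mathrm{id}_M .
\end{equation}
Modulo $\m_A$ this action is that of $\Gamma$ on $X$. So
$x_i^{2\gamma}M\subset\m_AM$, and each $x_i$ is nilpotent.

Now let $n\ge2$ be arbitrary, and call $t_{i,a}$ the variables of the $i$-th factor
of $A$. For $i<j$, apply the above construction to the $i$-th and $j$-th factors, and
extend scalars to $A$. This gives a nonzero free $A$-module $M_{ij}$ with $128d$
commuting nilpotent endomorphisms $x^{ij}$ satisfying
$f_{ab}(x^{ij})=t_{i,a}t_{j,b}$. Let $M$ be the tensor product over $A$ of all the
$M_{ij}$. It is free and nonzero, and it carries $128d\binom n2=e$ commuting
nilpotent endomorphisms.

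Let $B\subset\End_A(M)$ be the $A$-algebra they generate. It is commutative, finite
over $A$ and local with residue field $k$, and it satisfies (1) and (2). The ideal
$\m_A^2$ is generated by the products $t_{i,a}t_{j,b}$ with $i<j$. In $B$, each of
these is a form of degree $2d$ in elements of $\m_B$. This proves (3).
\end{proof}

\section{Application to Hilbert functions}\label{sec:hilbert}

Let $A\to B$ be as in Theorem~\ref{thm:main}. The ideal $\m_B$ is generated by the
$nr$ variables of $A$ and by $e$ further elements, and a product of two variables of
$A$ lies in $\m_B^3$. So $\m_B^j/\m_B^{j+1}$ is spanned by the monomials of degree
$j$ that involve at most one variable of $A$. We obtain
\begin{equation}\label{eq:series}
 H_A(z)=(1+rz)^n,\qquad H_B(z)\le\frac{1+nrz}{(1-z)^e},
\end{equation}
where the inequality holds coefficient by coefficient. In particular, for $N\ge1$,
\begin{equation}\label{eq:lengths}
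 \ell(A/\m_A^{n+1})=(1+r)^n,\qquad \ell(B/\m_B^N)\le(1+nr)(1+e)^{N-1}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:LH}]
Take $n=2$ and $d=14$, so that $r=16384$ and $e=1792$. By \eqref{eq:series},
\[
 \ell(\m_B/\m_B^2)\le 2r+e,\qquad \ell(\m_B^2/\m_B^3)\le2re+\tbinom{e+1}2 .
\]
Since $e+2re+\binom{e+1}2<r^2/4$, the inequality \eqref{eq:LH} fails at $j=2$ for
$i=0$ and for $i=1$.

If \eqref{eq:LH} held for some $i$, we would have $H_A(z)\le H_B(z)$ for every real
number $0<z<1$. Take $z=1/(2e)$ and put $u=rz$, so that $u>4$. Since
$(1-z)^e\ge1/2$, we get
\[
 H_B(z)\le2(1+2u)<(1+u)^2=H_A(z). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Fix $n$ and $N$, and let $d$ tend to infinity. Since $e=O(\log r)$,
\eqref{eq:lengths} gives $\ell(B/\m_B^N)\le r^{1+o(1)}$, whereas
$\ell(A/\m_A^{n+1})>r^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
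Let $M$ be a nonzero $A$-flat $B$-module. After reducing modulo $\m_A^{n+1}$, we may
assume that $\m_A^{n+1}=0$. After dividing $B$ by the annihilator of $M$, we may
assume that $M$ is faithful. Neither step increases $e$ or $\ell(B/\m_B^{n+1})$. Let
\[
 \bgo_j=\{b\in B : bM\subset\m_A^jM\},\qquad D=B/\bgo_1 .
\]
Then $\m_AB\subset\bgo_1$ and $\bgo_1^{n+1}=0$, and $D$ acts faithfully on $M/\m_AM$.
By flatness,
\[
 \m_A^jM/\m_A^{j+1}M\simeq(\m_A^j/\m_A^{j+1})\otimes_{A}M/\m_AM .
\]
It follows that the natural map
$(\m_A^j/\m_A^{j+1})\otimes_AD\to\bgo_j/\bgo_{j+1}$ is injective. Summing over $j$,
we find
\begin{equation}\label{eq:lower}
 \ell(B)\ge\ell(A)\,\ell(D).
\end{equation}

Choose a coefficient field $K$ of $B$, and elements $x_1,\dots,x_e\in\m_B$ whose
images generate the maximal ideal of $B/\m_AB$. They define a morphism
$T=K[X_1,\dots,X_e]\to B$. The composite $T\to D$ is surjective; let $J$ be its
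kernel. The maximal ideal of $B/(x_1,\dots,x_e)$ is generated by $\m_A$, so this ring
is a quotient of $B/\m_B^{n+1}$. Hence the $T$-module $B$ is generated by at most
$\ell(B/\m_B^{n+1})$ elements. It is killed by $J^{n+1}$, so
\begin{equation}\label{eq:upper}
 \ell(B)\le\ell(B/\m_B^{n+1})\cdot\dim_KT/J^{n+1}.
\end{equation}
Fix a monomial order. The initial ideal of $J^{n+1}$ contains the $(n+1)$-th power of
every monomial in the initial ideal of $J$. These powers generate an ideal of
colength $(n+1)^e\dim_KT/J$. Thus $\dim_KT/J^{n+1}\le(n+1)^e\ell(D)$, and the
inequality of the theorem follows from \eqref{eq:lower} and \eqref{eq:upper}.

For the last assertion, take $n=2$ in Theorem~\ref{thm:main}. The closed fiber has
embedding dimension at most $128d$, and by \eqref{eq:lengths}
\[
 \frac{\ell(A/\m_A^3)}{\ell(B/\m_B^3)}\ge\frac{2^{d-1}}{(1+128d)^2}. \qedhere
\]
\end{proof}

\begin{rem}
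One cannot pass formally from flat modules to flat algebras. Let
$A=k[t_1,t_2]/(t_1,t_2)^3$ and $B=A[x]/(x^2-t_1t_2,\ \m_A^2x)$. The matrix
$\left(\begin{smallmatrix}0&t_1\\ t_2&0\end{smallmatrix}\right)$ makes $A^2$ into an
$A$-flat $B$-module. Now let $C$ be a commutative $B$-algebra that is flat over $A$.
The relation $\m_A^2x=0$ forces $x=c_1t_1+c_2t_2$ for some $c_1,c_2\in C$. Then
$x^2=t_1t_2$ gives $c_1^2=0$ and $2c_1c_2=1$ in $C/\m_AC$, so $C=0$. Thus flat
algebras obey constraints that flat modules do not, and a positive solution of the
Lech--Hironaka problem is not excluded by our examples.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Brochard} S.~Brochard, \emph{Proof of de Smit's conjecture: a freeness
criterion}, Compos. Math. \textbf{153} (2017), 2310--2317.

\bibitem{BIK} S.~Brochard, S.~B. Iyengar and C.~B. Khare, \emph{A freeness criterion
without patching for modules over local rings}, arXiv:2010.08026.

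\bibitem{CE} H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton
University Press, 1956.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Homological algebra on a complete intersection,
with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260}
(1980), 35--64.

\bibitem{Gilbert} E.~N. Gilbert, \emph{A comparison of signalling alphabets}, Bell
System Tech. J. \textbf{31} (1952), 504--522.

\bibitem{Gulliksen} T.~H. Gulliksen, \emph{A change of ring theorem with applications
to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974),
167--183.

\bibitem{Herzog} B.~Herzog, \emph{Kodaira--Spencer maps in local algebra}, Lecture
Notes in Math. 1597, Springer, 1994.

\bibitem{Hironaka} H.~Hironaka, \emph{Certain numerical characters of singularities},
J. Math. Kyoto Univ. \textbf{10} (1970), 151--187.

\bibitem{JSW} P.~E.~T. J{\o}rgensen, L.~M. Schmitt and R.~F. Werner, \emph{Positive
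representations of general commutation relations allowing Wick ordering}, J. Funct.
Anal. \textbf{134} (1995), 33--99.

\bibitem{Lech} C.~Lech, \emph{Inequalities related to certain couples of local
rings}, Acta Math. \textbf{112} (1964), 69--89.

\bibitem{Ma1} L.~Ma, \emph{Lech's conjecture in dimension three}, arXiv:1609.00095.

\bibitem{Ma2} L.~Ma, \emph{Lim Ulrich sequences and Lech's conjecture},
arXiv:2005.02338.

\bibitem{Meng} C.~Meng, \emph{Strongly Lech-independent ideals and Lech's
conjecture}, arXiv:2112.09849.

\bibitem{OpenAI} OpenAI, \emph{Lech's multiplicity conjecture}, preprint, September
2026, \url{https://github.com/openai/math}.

\bibitem{Richter} T.~Richter, \emph{Lech inequalities for deformations of
singularities defined by power products of degree 2}, Beitr\"age Algebra Geom.
\textbf{43} (2002), 33--37.

\end{thebibliography}

\end{document}
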